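\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GT}{\operatorname{GT}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{\Large\bf Polynomial Time Approximation of Jack Polynomials\\
and Spherical Integrals for $\beta\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\bf Abstract
\end{center}
\noindent
Away from the determinantal case $\beta=2$, the available algorithms for Jack polynomials and
hypergeometric functions of matrix argument have superpolynomial cost. We give a fully polynomial
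randomized approximation scheme, for all $\beta\ge2$, for Jack polynomials at non-negative
arguments, with the partition written in binary. The scheme also applies to multivariate Bessel
functions, to type A Heckman--Opdam functions, and to a range of confluent hypergeometric functions
${}_1F_1$. It rests on convexity properties of the joint density of the eigenvalues of nested
minors, which we derive from an identity for the second derivative of the logarithm of a Cauchy
determinant. The same identity shows that the Harish-Chandra--Itzykson--Zuber measure on
${\rm Sp}(n)$, and more generally every log-concave reweighting of Haar measure by the eigenvalues
of the minors, has spectral gap at least $3$. This constant is optimal for each $n$.

\section{Introduction}
Zonal polynomials entered multivariate statistics through the work of James \cite{Ja64}. Their one
parameter extension, the Jack polynomials, now provide exact expressions for a great many eigenvalue
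distributions in $\beta$ ensembles. Extracting a number from such an expression is a separate
matter. Write
$$
\theta=\beta/2=1/\alpha,
$$
with $\alpha$ the Jack parameter. For $\theta=1$ the Jack polynomial $P_\kappa(x;\theta)$ is a Schur
polynomial, and so a determinant. The associated Bessel function ${}_0F_0(a,x)$ is then the unitary
Harish-Chandra--Itzykson--Zuber (HCIZ) integral, which is also a determinant. No comparable formulas
are known for other $\theta>0$. This is so even for $\theta=2$, when the Bessel function is the
integral
\begin{equation}\label{hciz}
\int_{{\rm Sp}(n)}\exp\big({\rm Re}\tr AUXU^*\big)\,dU,\qquad A=\diag(a),\quad X=\diag(x).
\end{equation}

The problem of efficient evaluation was taken up by Demmel and Koev \cite{DK06}, and by Koev and
Edelman \cite{KE06}. They replace the exponentially costly monomial expansion by a recursion over
sub-partitions. For $n$ variables and degree up to $|\kappa|$, the bound obtained in \cite{KE06} is
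${\rm O}(n\exp(2\pi\sqrt{2|\kappa|/3}))$ operations. Hypergeometric functions are then approximated
by truncating a series whose convergence is slow for large arguments, and the choice of a truncation
achieving a prescribed accuracy is listed there as open. We know of no earlier algorithm, for any
fixed $\theta\ne1$, which guarantees a prescribed relative error in polynomial time.

Our first result, Theorem \ref{t1}, is such an algorithm for all $\theta\ge1$. It is randomized, and
its running time is polynomial in the reciprocal of the relative error and in the binary length of
the input. For a Jack polynomial the dependence on the degree is thus through $\log|\kappa|$. The
range $\theta<1$, which contains the real zonal polynomials, is not covered.

The algorithm integrates over the eigenvalues of nested minors instead of summing over partitions.
For $\theta=1$ these eigenvalues are uniform on a polytope, and Leake, McSwiggen and Vishnoi
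\cite{LMV21} used this to reduce sampling from the unitary HCIZ density to log-concave sampling. For
general $\theta$ the required integral formulas are those of \cite{OO97,GK02,Sa97,BG15}. Their
integrand has the form $e^{-(\theta-1)\Phi}$, where $\Phi$ is a logarithmic energy with interactions
of both signs. Gorin and Marcus \cite{GM20} showed that its Hessian is positive definite at the
minimum. Recently Petrov and Xu \cite{PX26}, studying the limit $\beta\to\infty$, proved strict
convexity on the whole polytope with fixed top row. That is the convexity needed for Jack polynomials
and Bessel functions. For the other functions we also need convexity with the top row free, and
convexity in logarithmic coordinates. All three follow from a single identity, Proposition \ref{p1}.

The identity bounds the Hessian of $\Phi$ from below by three times the squared speed at which the
eigenvectors of the minors rotate. This gives our second result, Theorem \ref{t2}. The probability
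measure defined by the integrand of (\ref{hciz}) has spectral gap at least $3$, whatever $n$, $A$ and
$X$. So does any log-concave reweighting of Haar measure by the eigenvalues of the minors. The usual
curvature argument for Gibbs measures on compact groups (see e.g.~\cite{CGM09}) requires a small
coupling.

In Section 2 we recall the joint density and prove the identity. The algorithm is given in Section 3,
and the spectral gap is computed in Section 4. An appendix supplies the version of log-concave
integration used in Section 3.

\section{Convexity for interlacing arrays}
\setcounter{equation}{0}
\subsection{The $\beta$ corners process}\label{s21}
Let $u\in\mathbb R^{m+1}$ and $v\in\mathbb R^m$ interlace,
$$
u_1>v_1>u_2>\cdots>v_m>u_{m+1},
$$
and write $\Delta(u)=\prod_{i<j}(u_i-u_j)$. Define $w_i>0$ by the partial fraction expansion
\begin{equation}\label{w}
\frac{\prod_{j=1}^m(z-v_j)}{\prod_{i=1}^{m+1}(z-u_i)}=\sum_{i=1}^{m+1}\frac{w_i^2}{z-u_i}.
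\end{equation}
For fixed $u$, the map $v\mapsto(w_i^2)$ is a bijection onto the open simplex. Dixon \cite{Di05} and
Anderson \cite{An91} showed that $(w_i^2)$ has the Dirichlet distribution with all parameters equal
to $\theta$ precisely when $v$ has the probability density function (PDF)
\begin{equation}\label{DA}
\frac{\Gamma((m+1)\theta)}{\Gamma(\theta)^{m+1}}
\Big(\frac{\Delta(v)}{\Delta(u)}\Big)^{\theta}D(u,v)^{1-\theta},\qquad
D(u,v):=\frac{\Delta(u)\Delta(v)}{\prod_{i,j}|u_i-v_j|}.
\end{equation}
For $\theta=1/2,1,2$ this is the eigenvalue PDF for the compression of $\diag(u)$ to a uniformly
random real, complex or quaternion hyperplane.

Given $x_1>\cdots>x_n$, let $\GT(x)$ be the open polytope of arrays
$y=(y^{(1)},\dots,y^{(n-1)})$, $y^{(m)}\in\mathbb R^m$, in which consecutive rows interlace, the top
row being $y^{(n)}:=x$. Iterating (\ref{DA}) downwards from $x$ defines the $\beta$ corners process.
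The Vandermonde ratios telescope, so its PDF is
\begin{equation}\label{rho}
\rho_\theta(y\,|\,x)=\prod_{m=2}^n\frac{\Gamma(m\theta)}{\Gamma(\theta)^m}\;
\Delta(x)^{-\theta}e^{-(\theta-1)\Phi},\qquad
\Phi:=\sum_{m=1}^{n-1}\log D(y^{(m+1)},y^{(m)}).
\end{equation}

\subsection{Bordered matrices and the Cauchy determinant}\label{s22}
The reciprocal of (\ref{w}) has the expansion
$$
\frac{\prod_i(z-u_i)}{\prod_j(z-v_j)}=z-c-\sum_{j=1}^m\frac{b_j^2}{z-v_j},\qquad
b_j^2=-\frac{\prod_i(v_j-u_i)}{\prod_{l\ne j}(v_j-v_l)},
$$
with $c=\sum u_i-\sum v_j$. Interlacing makes $b_j^2$ positive, and we take $b_j>0$. By the Schur
complement formula, the bordered matrix
\begin{equation}\label{T}
T=\left[\begin{array}{cc}\diag(v)&b\\ b^T&c\end{array}\right]
\end{equation}
has eigenvalues $u_i$, and (\ref{w}) is the last diagonal entry of its resolvent. Solving the
eigenvector equation gives $T=R\diag(u)R^T$, where the real orthogonal matrix $R=R(u,v)$ has entries
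\begin{equation}\label{R}
R_{ji}=\frac{b_jw_i}{u_i-v_j}\quad(j\le m),\qquad R_{m+1,i}=w_i .
\end{equation}
In particular no entry of $R$ vanishes.

Let $C$ be the matrix with $C_{ji}=1/(u_i-v_j)$ for $j\le m$ and $C_{m+1,i}=1$. Cauchy's determinant
formula, with one variable sent to infinity, gives $|\det C|=D(u,v)$. Moreover (\ref{R}) reads
\begin{equation}\label{RC}
R=B_1CB_2,\qquad B_1=\diag(b_1,\dots,b_m,1),\quad B_2=\diag(w_1,\dots,w_{m+1}).
\end{equation}

Now let $(u,v)$ move along a smooth path of interlacing pairs, and denote derivatives by dots. Put
$g_{ji}=\log|C_{ji}|$. With $\circ$ the entrywise product,
$$
\dot C=C\circ\dot g,\qquad \ddot C=C\circ(\ddot g+\dot g\circ\dot g).
$$
Introduce $S=(R\circ\dot g)R^T$, with antisymmetric part $S_-=(S-S^T)/2$. Write $\|\cdot\|$ for the
Frobenius norm, so that $\|S\|^2=\sum R_{ji}^2\dot g_{ji}^2$. Since $C^{-1}=B_2R^TB_1$, we have
$\dot CC^{-1}=B_1^{-1}SB_1$, and therefore
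\begin{align}
\frac{d^2}{dt^2}\log D&=\tr(\ddot CC^{-1})-\tr\big((\dot CC^{-1})^2\big)\nonumber\\
&=\sum_{j,i}R_{ji}^2\,\ddot g_{ji}+\|S\|^2-\tr S^2
=\sum_{j,i}R_{ji}^2\,\ddot g_{ji}+2\|S_-\|^2.\label{dd}
\end{align}
To identify $S_-$, differentiate (\ref{RC}) to obtain
$$
\dot RR^T=\dot B_1B_1^{-1}+S+R\dot B_2B_2^{-1}R^T .
$$
The left side is antisymmetric, while the first and third terms on the right are symmetric. Hence
$S_-=\dot RR^T$. This proves the first assertion of the following proposition.

\begin{prop}\label{p1}
Along any smooth path of interlacing pairs,
\begin{equation}\label{id}
\frac{d^2}{dt^2}\log D(u,v)=2\|\dot R\|^2-\sum_{j=1}^m\sum_{i=1}^{m+1}R_{ji}^2\,
\frac{d^2}{dt^2}\log|u_i-v_j|.
\end{equation}
Consequently, with $R_m:=R(y^{(m+1)},y^{(m)})$, the function $\Phi$ has the following properties.

\smallskip\noindent
(i) Along any straight line in the variables $(y^{(1)},\dots,y^{(n)})$, the top row included,
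\begin{equation}\label{three}
\ddot\Phi\ge3\sum_{m=1}^{n-1}\|\dot R_m\|^2 .
\end{equation}
With the top row fixed, the Hessian of $\Phi$ is positive definite on $\GT(x)$.

\smallskip\noindent
(ii) On arrays with positive entries, $\Phi$ is a convex function of the variables $\log y_i^{(m)}$.
\end{prop}

\noindent
Proof.\quad Along a straight line $\ddot g_{ji}=\dot g_{ji}^2$. The sum in (\ref{dd}) then equals
$\|S\|^2$, which is at least $\|S_-\|^2=\|\dot R\|^2$. Summing over consecutive pairs of rows gives
(\ref{three}). If $\ddot\Phi=0$ then $S=0$ for each pair of rows. As $R$ has no zero entry, this
forces $\dot u_i=\dot v_j$ for all $i,j$. All entries of the array therefore have the same velocity,
which is zero when the top row is fixed. This proves (i).

For (ii), if $p>q$ then $\log(e^p-e^q)=p+\log(1-e^{-(p-q)})$, which is concave in $(p,q)$. Thus
along a straight line in logarithmic coordinates, every term on the right of (\ref{id}) is
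non-negative. \hfill$\square$

\medskip
The last sentence of (i) recovers the strict convexity proved in \cite{PX26}.

\section{Randomized evaluation}
\setcounter{equation}{0}
\subsection{Integral formulas}
We collect the known formulas to be used. For an interlacing array put
$$
\sigma_m=\sum_{i=1}^my_i^{(m)},\qquad \pi_m=\prod_{i=1}^my_i^{(m)},\qquad \sigma_0=0,\quad\pi_0=1.
$$

Let $P_\kappa(x;\theta)$ be the Jack polynomial, normalized so that the coefficient of $x^\kappa$ is
$1$. It is symmetric and homogeneous of degree $|\kappa|$, with non-negative monomial coefficients.
Setting a variable to zero gives the Jack polynomial in the remaining variables, which vanishes if
there are fewer variables than parts of $\kappa$ \cite[\S VI.10]{Ma95}. Okounkov and Olshanski
\cite[\S6]{OO97} express $P_\kappa$, for $\kappa_n=0$, as an integral over one interlacing row of
the same polynomial in $n-1$ variables. Iterating, and extracting a power of the product of the
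variables at each step, gives for $x_1>\cdots>x_n$
\begin{equation}\label{jack}
P_\kappa(x;\theta)=\frac{\pi_n^{\kappa_n}\,\Delta(x)^{-\theta}}
{\prod_{1\le i<m\le n}{\rm B}(\kappa_i-\kappa_m+(m-i)\theta,\theta)}
\int_{\GT(x)}e^{-(\theta-1)\Phi}\prod_{m=1}^{n-1}\pi_m^{\kappa_m-\kappa_{m+1}}\,dy,
\end{equation}
where B is Euler's beta function.

Let $C_\kappa$ be the multiple of $P_\kappa$ for which
$\sum_{|\kappa|=k}C_\kappa(x)=(x_1+\cdots+x_n)^k$, and let
$[b]_\kappa=\prod_{(i,j)\in\kappa}(b-\theta(i-1)+j-1)$. With sums over partitions having at most $n$
parts, the multivariate Bessel function and the confluent hypergeometric function are
$$
{}_0F_0(a,x)=\sum_\kappa\frac{C_\kappa(a)C_\kappa(x)}{|\kappa|!\,C_\kappa(1^n)},\qquad
{}_1F_1(b;c;a)=\sum_\kappa\frac{[b]_\kappa}{[c]_\kappa}\frac{C_\kappa(a)}{|\kappa|!}.
$$
The first is entire, is unchanged by interchanging $a$ and $x$, and equals (\ref{hciz}) when
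$\theta=2$. For $x_1>\cdots>x_n$ it has the representation \cite{GK02,GM20}
\begin{equation}\label{bes}
{}_0F_0(a,x)=\int_{\GT(x)}\rho_\theta(y\,|\,x)
\exp\Big(\sum_{m=1}^na_m(\sigma_m-\sigma_{m-1})\Big)\,dy .
\end{equation}

For the second, put $p=b-\theta(n-1)-1$ and $q=c-b-\theta(n-1)-1$, and suppose $p,q>-1$. The average
of $C_\kappa(x)/C_\kappa(1^n)$ against the Selberg density with exponents $p,q$ is
$[b]_\kappa/[c]_\kappa$ \cite{Ka93}. Integrating term by term,
\begin{equation}\label{F11}
{}_1F_1(b;c;a)=\frac{n!}{S_n}\int_{1>x_1>\cdots>x_n>0}{}_0F_0(a,x)\,\Delta(x)^{2\theta}
\prod_{i=1}^nx_i^p(1-x_i)^q\,dx,
\end{equation}
where
$$
S_n=\prod_{j=0}^{n-1}\frac{\Gamma(p+1+j\theta)\Gamma(q+1+j\theta)\Gamma(1+(j+1)\theta)}
{\Gamma(p+q+2+(n+j-1)\theta)\Gamma(1+\theta)}.
$$

Finally, the type A Heckman--Opdam function with multiplicity $\theta$ and spectral parameter
$\lambda\in\mathbb R^n$, normalized by $F_\lambda(0)=1$, is given for $z_1>\cdots>z_n$ by
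\cite{Sa97,BG15}
\begin{equation}\label{HO}
F_\lambda(z)=\int_{\GT(e^z)}\rho_\theta(y\,|\,e^z)
\prod_{m=1}^n\Big(\frac{\pi_m}{\pi_{m-1}}\Big)^{\lambda_m-\theta(n+1-2m)/2}dy .
\end{equation}

\subsection{The approximation scheme}
Log-concave functions can be integrated in randomized polynomial time \cite{AK91,LV06}. Our
integrands have exponents which may be exponentially large in the length of the input, and their
logarithms are singular on the boundary. We therefore state exactly what is needed. The Appendix
deduces it from the volume algorithm of Dyer, Frieze and Kannan \cite{DFK91}.

\begin{lemma}\label{l2}
Let $\ell_0,\dots,\ell_M$ be affine functions on $\mathbb R^d$ with rational coefficients, and let
$\gamma_1,\dots,\gamma_M$ be rational, these data having total binary length $L$. Let $\phi(t)$ be
either $\log t$ or $\log(1-e^{-t})$. Suppose that $K=\{\ell_1>0,\dots,\ell_M>0\}$ is non-empty and
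bounded, and that
\begin{equation}\label{W}
W=\ell_0+\sum_{r=1}^M\gamma_r\,\phi(\ell_r)
\end{equation}
is convex on $K$. Then $\log\int_Ke^{-W}$ can be computed to within $\epsilon$, with probability at
least $1-\delta$, in time polynomial in $L$, $1/\epsilon$ and $\log(1/\delta)$.
\end{lemma}

The $\gamma_r$ may have either sign; only their sum (\ref{W}) is required to be convex. Proposition
\ref{p1} provides this convexity for each of the integrals above.

\begin{thm}\label{t1}
Let $\theta\ge1$, and let $Z$ be one of

\smallskip\noindent
(a) $P_\kappa(x;\theta)$, where $x_1,\dots,x_n\ge0$ and the number of non-zero $x_i$ is at least the
number of parts of $\kappa$ (otherwise the value is zero);

\noindent
(b) ${}_0F_0(a,x)$, with $a$ and $x$ real;

\noindent
(c) ${}_1F_1(b;c;a)$, with $a$ real and $\min(b,c-b)\ge\theta(n-1)+1$;

\noindent
(d) $F_\lambda(z)$, with $\lambda$ real and $z_1>\cdots>z_n$.

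\smallskip\noindent
Suppose that all the data, including $\theta$ and the parts of $\kappa$, are rational numbers written
in binary, of total length $L$. There is a randomized algorithm which, given
$0<\epsilon,\delta<1/2$, returns a rational number within $\epsilon$ of $\log Z$ with probability at
least $1-\delta$. It uses a number of bit operations polynomial in $L$, $1/\epsilon$ and
$\log(1/\delta)$.
\end{thm}

\noindent
Proof.\quad The prefactors in (\ref{rho}) and (\ref{jack})--(\ref{HO}) are products of
${\rm O}(n^2)$ gamma functions and elementary factors. Their logarithms can be computed to within
$\epsilon$ in polynomial time, so only the integrals need attention. It suffices to achieve an error
bounded by a fixed multiple of $\epsilon$, and we may take $1/\epsilon$ to be an integer.

(a) We may assume $|\kappa|\ge1$. Delete the zero variables and put the others in decreasing order.
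The case of one variable is immediate. Otherwise set
$$
x_i'=x_i\Big(1+\frac{(n-i)\epsilon}{n|\kappa|}\Big).
$$
These numbers are positive and strictly decreasing. Homogeneity and the non-negativity of the
coefficients give $P_\kappa(x)\le P_\kappa(x')\le e^\epsilon P_\kappa(x)$. The integrand of
(\ref{jack}) at $x'$ is $e^{-W}$ with
$$
W=(\theta-1)\Phi-\sum_{m=1}^{n-1}(\kappa_m-\kappa_{m+1})\sum_{i=1}^m\log y_i^{(m)} .
$$
Every difference occurring in $\Phi$ has constant sign on $\GT(x')$, and these signs define the
polytope. Thus $W$ has the form (\ref{W}) with $\phi=\log$ and ${\rm O}(n^3)$ terms. It is convex by
Proposition \ref{p1}(i), because $\theta\ge1$ and $\kappa_m\ge\kappa_{m+1}$. Lemma \ref{l2} applies.

(b) Interlacing places $\sigma_m-\sigma_{m-1}$ between the least and greatest entries of the top
row. Using (\ref{bes}) with $a$ and $x$ interchanged, we deduce
$$
|\log{}_0F_0(a,x)-\log{}_0F_0(a,x')|\le\max_i|a_i|\sum_i|x_i-x_i'|,
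$$
first for distinct $a_i$, and then for all $a$ by continuity. Order $x$ decreasingly and put
$x_i'=x_i+(n-i)\epsilon/(n^2(1+\max_j|a_j|))$. This separates the entries and changes the logarithm
by at most $\epsilon$. In (\ref{bes}), $W$ is $(\theta-1)\Phi$ plus an affine function, so Lemma
\ref{l2} applies.

(c) Substitute (\ref{bes}) and (\ref{rho}) in (\ref{F11}). The result is an integral over all
interlacing arrays with entries in $(0,1)$, the top row included, with
$$
W=(\theta-1)\Phi-\theta\log\Delta(x)-\sum_i\big(p\log x_i+q\log(1-x_i)\big)
-\sum_ma_m(\sigma_m-\sigma_{m-1}).
$$
By hypothesis $p,q\ge0$, and by Proposition \ref{p1}(i) the function $\Phi$ is jointly convex in all
rows. Each term is therefore convex.

(d) In (\ref{HO}) substitute $y_i^{(m)}=\exp z_i^{(m)}$. The domain becomes the rational polytope
$\GT(z)$. The Jacobian and the powers of the $\pi_m$ contribute an affine function to $W$. Hence $W$
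has the form (\ref{W}) with $\phi(t)=\log(1-e^{-t})$, and it is convex by Proposition \ref{p1}(ii).
\hfill$\square$

\medskip
The distribution function of the largest eigenvalue of an $n\times n$ $\beta$-Wishart matrix, with
$l\ge n$ degrees of freedom and arbitrary covariance, is an explicit multiple of a function ${}_1F_1$
with $b=\theta l$ and $c-b=\theta(n-1)+1$ \cite{DEKV13}. For $\beta\ge2$ it falls under (c).

\section{The spectral gap on the symplectic group}
\setcounter{equation}{0}
Regard ${\rm Sp}(n)$ as the group of $n\times n$ quaternion unitary matrices, with the inner product
$\langle\Omega,\Omega'\rangle={\rm Re}\tr\Omega^*\Omega'$ on its Lie algebra. For a smooth real
function $f$, define the Lie algebra valued gradient by
$$
\langle\nabla f(U),\Omega\rangle=\frac{d}{dt}f(e^{t\Omega}U)\Big|_{t=0}.
$$
Fix $x_1>\cdots>x_n$, and let $y(U)$ be the array of eigenvalues of the leading principal minors of
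$U\diag(x)U^*$. We study probability measures
\begin{equation}\label{mu}
\mu(dU)\propto e^{-V(y(U))}\,dU,
\end{equation}
where $dU$ is Haar measure and $V$ is a convex $C^2$ function on $\GT(x)$. Since
$\sigma_m-\sigma_{m-1}$ is the $m$th diagonal entry of $U\diag(x)U^*$, the integrand of (\ref{hciz})
corresponds to an affine $V$.

\subsection{A factorization of Haar measure}
We first rebuild $U$ from $y(U)$ and independent phases. A reconstruction of this kind is used in the
complex case in \cite{LMV21}. For $m=1,\dots,n$ let
$$
Q_m=\diag(q_{m1},\dots,q_{mm},1,\dots,1),
$$
where the $q_{mj}$ are independent uniform unit quaternions. Extend each $R_m$ to an $n\times n$
matrix by an identity block, and put
\begin{equation}\label{fac}
U_m=Q_1R_1Q_2R_2\cdots R_{m-1}Q_m\in{\rm Sp}(m),\qquad U=U_n .
\end{equation}

Since $U_{m+1}=U_mR_mQ_{m+1}$, and $Q_{m+1}$ commutes with real diagonal matrices, we have on the
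first $m+1$ coordinates
$$
U_{m+1}\diag(y^{(m+1)})U_{m+1}^*=U_mTU_m^* .
$$
Here $T$ is (\ref{T}) for the pair $(y^{(m+1)},y^{(m)})$. The leading $m\times m$ block of the right
side is $U_m\diag(y^{(m)})U_m^*$. By downward induction $y(U)=y$.

If $y$ has PDF $\rho_2(\cdot\,|\,x)$ and is independent of the phases, then $U$ is Haar distributed.
This is clear for $n=1$. Assume it for $n-1$. Then, given $y^{(n-1)}$ and $Q_n$, the matrix $U_{n-1}$
is Haar distributed on ${\rm Sp}(n-1)$. The law of $U$ is therefore invariant under left
multiplication by this subgroup. The last row of $U$ is $(w_iq_{ni})_{i=1}^n$, and by Section
\ref{s21} the vector $(w_i^2)$ is Dirichlet with all parameters $2$. So the last row is uniform on
the unit sphere of $\mathbb H^n$. These two properties characterize Haar measure.

It follows that $\mu$ is the law of (\ref{fac}) when the phases are independent and uniform, and $y$
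is independent of them with PDF proportional to
\begin{equation}\label{ylaw}
e^{-\Phi(y)-V(y)},\qquad y\in\GT(x).
\end{equation}

\subsection{Decomposition of the variance}
Fix $y$, and let $\E_y$ denote the average over the phases. Let $\mathcal F_m$ be generated by
$Q_1,\dots,Q_m$, with $\mathcal F_0$ trivial, and introduce the martingales
$$
f_m=\E_y[f(U)\,|\,\mathcal F_m],\qquad G_m=\E_y[\nabla f(U)\,|\,\mathcal F_m].
$$
Write $U_m=L_mQ_m$, so that $L_m$ is $\mathcal F_{m-1}$-measurable. Put
$$
\zeta_m=L_m^*(G_m-G_{m-1})L_m=\zeta_m^{\rm d}+\zeta_m^{\rm o},
$$
the two terms being the diagonal and off-diagonal parts. Orthogonality of martingale increments
gives
\begin{equation}\label{budget}
\sum_{m=1}^n\E_y\big(\|\zeta_m^{\rm d}\|^2+\|\zeta_m^{\rm o}\|^2\big)\le\E_y\|\nabla f\|^2 .
\end{equation}
We will bound the variance due to the phases by the diagonal parts, and the variance due to $y$ by
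the off-diagonal parts.

Consider first the phases. Let $H$ be diagonal, with purely imaginary quaternion entries in the first
$m$ places and zeros elsewhere. Replacing $Q_m$ by $e^{tH}Q_m$ multiplies $U$ on the left by
$\exp(tL_mHL_m^*)$. The corresponding derivative of $f_m$ is $\langle L_m^*G_mL_m,H\rangle$. By
invariance of the law of $Q_m$, this derivative has average zero over $Q_m$, that is
$$
\langle L_m^*G_{m-1}L_m,H\rangle=0 .
$$
The derivative thus equals $\langle\zeta_m^{\rm d},H\rangle$. Now $Q_m$ is uniform on a product of
unit spheres $S^3$, where the first non-zero eigenvalue of minus the Laplacian is $3$. Hence
$\E_y(f_m-f_{m-1})^2\le\frac13\E_y\|\zeta_m^{\rm d}\|^2$, and summing over $m$,
\begin{equation}\label{ph}
\Var(f\,|\,y)\le\frac13\sum_{m=1}^n\E_y\|\zeta_m^{\rm d}\|^2 .
\end{equation}

Next let $F(y)=\E_yf(U)$, a smooth bounded function on $\GT(x)$. Move $y$ along a straight line with
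the phases held fixed. From (\ref{fac}),
$$
\dot UU^*=\sum_{m=1}^{n-1}\Omega_m,\qquad \Omega_m:=L_m\big(Q_m\dot R_mR_m^TQ_m^*\big)L_m^* .
$$
The matrix $\dot R_mR_m^T$ is real antisymmetric and supported on the first $m+1$ coordinates. The
matrix in parentheses therefore has zero diagonal. Each of its other entries contains at least one of
$q_{m1},\dots,q_{mm}$ linearly, and so has mean zero. Thus $\Omega_m$ is $\mathcal F_m$-measurable,
and $\E_y[\Omega_m\,|\,\mathcal F_{m-1}]=0$. Consequently
$$
\dot F=\sum_m\E_y\langle G_m,\Omega_m\rangle=\sum_m\E_y\langle G_m-G_{m-1},\Omega_m\rangle
=\sum_m\E_y\langle\zeta_m^{\rm o},Q_m\dot R_mR_m^TQ_m^*\rangle .
$$
The Cauchy--Schwarz inequality, (\ref{three}) and the convexity of $V$ now give
\begin{equation}\label{Fdot}
\dot F^2\le\Big(\sum_m\|\dot R_m\|^2\Big)\sum_m\E_y\|\zeta_m^{\rm o}\|^2
\le\frac13\,(\ddot\Phi+\ddot V)\sum_m\E_y\|\zeta_m^{\rm o}\|^2 .
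\end{equation}

We combine this with the Brascamp--Lieb inequality \cite{BL76,BL00}. It states that for a PDF
proportional to $e^{-W}$ on an open convex set, with $W$ of class $C^2$ and positive definite Hessian
$W''$, every smooth bounded $F$ satisfies
$$
\Var F\le\E\,\langle(W'')^{-1}F',F'\rangle .
$$
By Proposition \ref{p1}(i) it applies to (\ref{ylaw}). The quantity averaged on the right is the
supremum of $\dot F^2/\ddot W$ over all directions, so (\ref{Fdot}) implies
\begin{equation}\label{ac}
\Var F\le\frac13\sum_m\E\|\zeta_m^{\rm o}\|^2 .
\end{equation}
The constants in (\ref{ph}) and (\ref{ac}) agree, and we arrive at the following result.

\begin{thm}\label{t2}
For every $n$, every measure $\mu$ of the form (\ref{mu}), and every smooth real $f$ on
${\rm Sp}(n)$,
\begin{equation}\label{PI}
\Var_\mu f\le\frac13\int\|\nabla f\|^2\,d\mu .
\end{equation}
The same inequality holds for
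$$
\mu_{A,X}(dU)\propto\exp({\rm Re}\tr AUXU^*)\,dU,
$$
with $A$ and $X$ arbitrary quaternion Hermitian matrices. For each $n$, the constant $1/3$ is the
smallest that is valid for all $A$ and $X$.
\end{thm}

\noindent
Proof.\quad We have $\Var_\mu f=\E\Var(f\,|\,y)+\Var F$. Inserting (\ref{ph}) and (\ref{ac}), and
then using (\ref{budget}), gives (\ref{PI}).

Left and right translations are isometries, so for $\mu_{A,X}$ we may take $A$ and $X$ real diagonal,
with weakly decreasing entries. If the entries of $X$ are distinct, the measure is of the form
(\ref{mu}). The general case follows because, for fixed $f$, both sides of (\ref{PI}) are continuous
in $X$.

For optimality, let $A$ and $X$ be diagonal with strictly decreasing entries. Then
${\rm Re}\tr AUXU^*=\sum_{i,j}a_ix_j|U_{ij}|^2$, and the matrix $[|U_{ij}|^2]$ is doubly stochastic.
By Birkhoff's theorem and the rearrangement inequality, the sum is maximal exactly on the diagonal
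subgroup. The measure $\mu_{sA,X}$ is invariant under this subgroup, so it converges to its Haar
measure as $s\to\infty$. Take $f={\rm Re}\,U_{11}$. On the diagonal subgroup $\|\nabla f\|^2=1-f^2$.
Hence $\Var f\to1/4$ and $\int\|\nabla f\|^2\,d\mu_{sA,X}\to3/4$. \hfill$\square$

\begin{cor}
Let $h$ be the density of $\mu_{A,X}$ with respect to Haar measure, and let $\nabla^2$ be the
Laplace--Beltrami operator. Start the Langevin diffusion with generator
$\nabla^2+\langle\nabla\log h,\nabla\,\cdot\,\rangle$ from Haar measure. Its total variation distance
from $\mu_{A,X}$ at time $t$ is at most
$$
\tfrac12\exp\big(n\|A\|_{\rm op}\|X\|_{\rm op}-3t\big).
$$
\end{cor}

\noindent
Proof.\quad The initial density with respect to $\mu_{A,X}$ is $1/h$. Its squared norm in
$L^2(\mu_{A,X})$ is $\int h^{-1}dU\le\exp(2n\|A\|_{\rm op}\|X\|_{\rm op})$. By (\ref{PI}) its $L^2$
distance from $1$ contracts by the factor $e^{-3t}$, and the total variation distance is at most half
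the $L^2$ distance. \hfill$\square$

\section{Discussion}
\setcounter{equation}{0}
Theorem \ref{t2} gives concentration at every coupling. Let $\|A\|_{\rm op},\|X\|_{\rm op}\le1$, and
let $f$ be $1/n$ times the real trace of a word of length $k$ in $A$ and $UXU^*$. Each occurrence of
$UXU^*$ contributes at most $2/\sqrt n$ to $\|\nabla f\|$. So $\Var f\le4k^2/(3n)$ under $\mu_{sA,X}$
for every real $s$, in particular in the usual scaling where $s$ is proportional to $n$.

The restriction $\theta\ge1$ in Theorem \ref{t1} is the exact range of the convexity used. For $n=2$
the PDF (\ref{rho}) is proportional to $((x_1-y)(y-x_2))^{\theta-1}$, which is not log-concave when
$\theta<1$. This does not indicate that approximation is hard there. In the limit $\theta\to0$ the
Jack polynomial becomes a multiple of the permanent of $[x_i^{\kappa_j}]$, to which the algorithm of
Jerrum, Sinclair and Vigoda \cite{JSV04} applies. We have not obtained a polynomial time scheme for
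any fixed $0<\theta<1$, and the real zonal case $\theta=1/2$ is the main case left open.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
We prove Lemma \ref{l2}, using two published results. Suppose a convex body is given by a weak
membership oracle, together with an explicit ball contained in it and an explicit ball containing it.
Then a linear function can be weakly minimized over the body in polynomial time \cite[\S4.3]{GLS88}.
Also, its volume can be found to within a factor $e^{\pm\epsilon}$, with probability at least
$1-\delta$, in time polynomial in the dimension, the binary length of the data of the two balls,
$1/\epsilon$ and $\log(1/\delta)$ \cite{DFK91}.

Take $1/\epsilon\ge2$ to be an integer. Call a positive number \emph{moderate} if the absolute value
of its logarithm is bounded by a fixed polynomial in $L$ and $\log(1/\epsilon)$. The diameter of $K$
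is moderate. Linear programming supplies a rational point $z_0$ and a ball about $z_0$ of moderate
radius inside $K$, with all $\ell_r(z_0)$, $r\ge1$, moderate.

We first remove a neighbourhood of the boundary. For both choices of $\phi$ we have
$0<\phi'(t)\le1/t$. The tangent plane to $W$ at $z_0$ therefore gives a computable moderate $H$ with
$W(z_0)-W\le H$ on $K$. Put
$$
\eta=\frac{\epsilon}{2d+H},\qquad K'=z_0+(1-\eta)(\overline K-z_0).
$$
By convexity, $W(z_0+(1-\eta)(z-z_0))\le W(z)+\eta H$ for $z\in K$. Changing variables, and using
$(1-\eta)^d\ge e^{-2d\eta}$, we obtain
\begin{equation}\label{A1}
e^{-\epsilon}\int_Ke^{-W}\le\int_{K'}e^{-W}\le\int_Ke^{-W}.
\end{equation}
On $K'$ we have $\ell_r\ge\eta\,\ell_r(z_0)$. Hence $W$ has a moderate Lipschitz bound $\Lambda$
there, and it can be evaluated at rational points to any number of bits in polynomial time.

Weak minimization over a truncated epigraph of $W$ now gives a rational point $z_1\in K'$ with
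$W(z_1)\le\min_{K'}W+\epsilon/2$. From it we compute a rational $\omega$ such that
$$
\omega-2\epsilon\le\min_{K'}W\le W(z_1)\le\omega-\epsilon .
$$
Define the convex bodies
$$
K_j=\{z\in K':\ W(z)\le\omega+j\epsilon\},\qquad j=0,1,\dots .
$$
Each contains the image of $K'$ under the homothety with centre $z_1$ and any ratio not exceeding
$\min(1,\epsilon/(\Lambda\operatorname{diam}K))$. So each contains an explicit ball of moderate
radius. Approximate evaluation of $W$ provides a weak membership oracle. Indeed, a point of $K'$ at
which $W\le\omega+j\epsilon+\tau$, with $\tau\le\epsilon$, enters $K_j$ on being moved a fraction
$\tau/\epsilon$ of the way to $z_1$.

Let $\hat W(z)$ be the least of the numbers $\omega+j\epsilon$, $j\ge0$, which is at least $W(z)$.
Then $W\le\hat W\le W+2\epsilon$ on $K'$, and summing a geometric series shows
\begin{equation}\label{A2}
\int_{K'}e^{-\hat W}=e^{-\omega}(1-e^{-\epsilon})\sum_{j=0}^\infty e^{-j\epsilon}\vol K_j .
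\end{equation}
If $z\in K_j$ then, by convexity, $z_1+(z-z_1)/(j+1)\in K_0$. Thus
$\vol K_j\le(j+1)^d\vol K_0$. For some $J={\rm O}((d/\epsilon)\log(d/\epsilon))$, the terms of the
sum with $j>J$ therefore total at most $\epsilon\vol K_0$.

Estimate $\vol K_0,\dots,\vol K_J$, each to within a factor $e^{\pm\epsilon}$ and with failure
probability $\delta/(J+1)$. Substitute in the truncation of (\ref{A2}), and compute the logarithm to
within $\epsilon$. In view of (\ref{A1}), the result differs from $\log\int_Ke^{-W}$ by at most
$6\epsilon$ with probability at least $1-\delta$. Replacing $\epsilon$ by $\epsilon/6$ proves the
lemma. \hfill$\square$

\end{document}
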